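# Termination and Location of the Liquid-Liquid Transition in the Blinking-Checkers Model for Polyamorphic Fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The blinking-checkers model is a lattice gas of two interconverting species. Monte Carlo simulations have located its liquid-liquid critical point for one set of parameters. In this work, the model is treated analytically, without the meanfield approximation, for a whole family of parameters. The main result is a proof that the liquid-liquid line terminates inside the dense liquid when the parameters are close to the exact threshold for high-pressure polyamorphism. The proof is unconditional for a small entropy of interconversion. For arbitrary entropy it assumes only that the Ising susceptibility exponent is below 2, and it shows that the critical vacancy concentration vanishes at least linearly at the threshold. Separately, a first-order scaling calculation gives closed formulas for the critical parameters and amplitudes. With no adjustable constants, it yields $\rho_\text{c}=0.9808$ and $T_\text{c}=0.62693$, against the simulated $0.9815$ and $0.62679$.

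## 1. Introduction

Most pure substances have a single liquid phase. Some have two, and supercooled water is widely believed to be among them [1,2]. This "liquid polyamorphism" can be modeled by the reversible interconversion of two molecular states [1]. A central question is the fate of the liquid-liquid phase transition (LLPT). It may end at a liquid-liquid critical point (LLCP), run into the liquid-gas line at a triple point, or be absent.

Caupin and Anisimov [3] introduced the blinking-checkers model as a minimal realization of the two-state picture, and obtained all three scenarios in the meanfield approximation. Buldyrev, Longo, Caupin, and Anisimov [4] simulated it on the simple cubic lattice for one set of parameters. They located both critical points and found exponents consistent with the three-dimensional Ising class. Later simulations treated the symmetric version of the model and longer interaction ranges [5]. These studies neither prove that the LLPT terminates nor give the location of the LLCP as a function of the parameters beyond meanfield theory.

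Several rigorous methods apply to related problems. Pirogov-Sinai theory [6] establishes coexistence without symmetry at low temperature, and the infrared bound [7] does so at moderate temperature. Jiang and Lang [8] showed that Ising coexistence survives a weak staggered field at every subcritical temperature. Ding, Song, and Sun [9] controlled the Ising model in arbitrary fields at every supercritical temperature. The difficulty here is that the LLCP lies in the Ising critical region. There the vacancies break the spin-flip symmetry, and their concentration is comparable to the distance from criticality.

In this work, that region is controlled by two exact rearrangements of the vacancies. Section 2 maps the model onto Ising variables and introduces the method. Section 3 proves the existence and termination of the LLPT, and then derives the critical parameters from scaling theory. Sections 3.1 and 3.2 are rigorous, while Section 3.3 is an approximate calculation.

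## 2. Analytical Technique

### 2.1 Ising Variables

Each site of the simple cubic lattice is empty or holds a particle of type 1 or 2. Neighboring particles of types $i$ and $j$ have energy $-\omega_{ij}/3$. A particle of type 2 has additional energy $\tilde e$ and entropy $\tilde s$. Both types share the chemical potential $\mu$, and $k_\text{B}=1$. It is assumed throughout that

$$0<\omega_{12}<\omega_{11}<\omega_{22},\qquad \tilde s>0. \tag{1}$$

The "reference system" of Ref. [4] has $\omega_{11}=2$, $\omega_{12}=1.4$, $\omega_{22}=2.5$, $\tilde e=3$, and $\tilde s=4$.

Let $\sigma_i=-1,0,+1$ denote type 1, an empty site, and type 2, and let $v_i=1-\sigma_i^2$. Collecting one-site terms turns the Boltzmann weight into

$$\prod_i e^{h\sigma_i}y^{v_i}\prod_{\langle ij\rangle}\exp\left[K\sigma_i\sigma_j-a(\sigma_iv_j+v_i\sigma_j)+b\,v_iv_j\right]. \tag{2}$$

With $\omega=\omega_{11}+\omega_{22}-2\omega_{12}$, the couplings are

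$$K=\frac{\omega}{12T},\qquad a=\frac{\omega_{22}-\omega_{11}}{12T},\qquad b=\frac{\omega_{11}+\omega_{22}+2\omega_{12}}{12T},$$

so that $0<a<K<b$. The field and the vacancy activity are

$$h=\frac{\tilde s}{2}\left(1-\frac{T^*}{T}\right),\qquad T^*=\frac{\tilde e-\omega_{22}+\omega_{11}}{\tilde s},\qquad \ln y=-6b-\frac{\mu}{T}-\frac{\tilde s-\tilde e/T}{2}. \tag{3}$$

Let $f$ be the limiting logarithm of the partition function of Eq. (2) per site. The pressure is

$$P/T=f-3b-\ln y. \tag{4}$$

States are labeled by $(T,y)$, and small $y$ means high pressure. At $y=0$, Eq. (2) is the Ising model.

A state is called **regular** if $f(K,a,b,h,\ln y)$ has a Lipschitz gradient near it. At a regular state the density, composition, and energy are continuous, and the compressibility and heat capacity are bounded. Regularity follows if, uniformly in a neighborhood, the five conjugate extensive quantities have variance $O(|\Lambda|)$ in cubes $\Lambda$ with free boundaries.

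Below, $C$ denotes constants that are uniform on compact sets of $(K,a,b,h)$ with $0<a<K<b$. Given all other sites, any site is empty with probability at most $Cy$.

### 2.2 Properties of the Ising Model

Let $K_\text{c}$ be the Ising critical coupling, $m(K,h)$ the magnetization, and $\chi(K)$ the zero-field susceptibility. Besides the FKG, Griffiths, and GHS inequalities [10], the following results are used.

- **(I1)** $\chi(K)<\infty$ for $K<K_\text{c}$ [11], and $m(K,h)\to0$ as $(K,h)\to(K_\text{c},0)$ [12].
- **(I2)** For $h\ne0$, the Gibbs state is unique and its magnetization has the sign of $h$ [10]. For $h=0$, every translation-invariant Gibbs state is a mixture of the plus and minus states [13].
- **(I3)** In a finite pair ferromagnet with arbitrary fields, $\mathrm{Cov}(\sigma_i,\sigma_j)$ is at most the zero-field correlation $\langle\sigma_i\sigma_j\rangle$ [9].

One part of the theorem also uses the hypothesis

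$$(K_\text{c}-K)^2\chi(K)\to0\quad\text{as }K\uparrow K_\text{c}. \tag{G}$$

It holds whenever the susceptibility exponent satisfies $\gamma<2$. Numerically, $\gamma=1.237$ and $K_\text{c}=0.2216546$ [14].

### 2.3 Dilute-Defect Method for Fluctuation Bounds

Vacancy effects will be represented by rare "defects," chosen so that the spins form a ferromagnet once the defects are given. A defect $\alpha$ covers a connected set of $|\alpha|\ge k$ sites, and at most $C^n$ defects of size $n$ cover a given site. A configuration $\Gamma$ is any family of non-overlapping defects, and covered sites have $\sigma=0$. Let $\pi$ be the law of $\Gamma$, and $\nu_\Gamma$ the law of the spins given $\Gamma$.

**Lemma 1.** *Assume the following.*

1. *Each $\nu_\Gamma$ satisfies the FKG inequality, and $\sum_j\mathrm{Cov}(\sigma_i,\sigma_j)\le\bar\chi$ for all $i$.*
2. *The ratio $r_\alpha(\Gamma)=\pi(\Gamma\cup\alpha)/\pi(\Gamma)$ equals $\nu_\Gamma(F_\alpha)$. Here $0\le F_\alpha\le(Cy)^{|\alpha|}$ depends only on spins and defects within distance 2 of $\alpha$, and vanishes if $\alpha$ overlaps $\Gamma$.*
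3. *The law $\nu_{\Gamma\cup\alpha}$ is reached from $\nu_\Gamma$ in $|\alpha|$ steps, through laws satisfying condition 1. Each step reweights by a function of the neighbors of one site, with values in $[1/C,C]$, and resets the spin of that site to zero.*

*Then there is $c_0>0$, depending only on $C$ and $k$, such that if $y<c_0$ and $y^k\bar\chi<c_0$, every sum over sites of bounded local functions of the spins has variance $O(|\Lambda|)$.*

The proof, in Appendix A, uses path coupling [15]. Applying (I3) after conditioning on auxiliary variables is an idea used by Bauerschmidt and Dagallier [16].

## 3. Results and Discussion

Define the Ising temperature of the fully packed liquid,

$$T_\text{I}=\frac{\omega}{12K_\text{c}}\approx0.376\,\omega .$$

**Theorem.** *Fix interactions satisfying Eq. (1).*

**(a)** *If $T^*>T_\text{I}$, then on any compact temperature interval, all states with sufficiently small $y$ are regular.*

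**(b)** *If $0<T^*<T_\text{I}$, then for every sufficiently small $y$, two liquids coexist at some temperature $T(y)$. As $y\to0$, $T(y)\to T^*$ and their fractions of type 2 tend to $(1\pm m^*)/2$. Here $m^*$ is the Ising spontaneous magnetization at $K^*=\omega/(12T^*)$.*

**(c)** *Assume (G) and fix $\tilde s$. There are $\delta,y_0,c>0$ such that, whenever $|T^*-T_\text{I}|\le\delta$, every non-regular state in the rectangle $\mathcal R=\{|T-T_\text{I}|\le\delta,\ 0<y\le y_0\}$ lies in the triangle*

$$T^*+2cy\le T\le T_\text{I}+cy. \tag{5}$$

**(d)** *Without assuming (G), there are $\delta,y_0,s_0>0$ such that, for $\tilde s\le s_0$ and $T_\text{I}-\delta<T^*<T_\text{I}$, the three sides $T=T_\text{I}\pm\delta$ and $y=y_0$ of $\mathcal R$ are regular.*

Parts (a) and (b) concern states away from the Ising critical point and identify the threshold. Parts (c) and (d) are the main result.

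If $T_\text{I}-T^*$ is small and positive, the triangle misses the three sides of $\mathcal R$. Thus, in both (c) and (d), the LLPT enters $\mathcal R$ from infinite pressure and cannot leave it. One liquid can be turned into the other along the three sides without any transition. No triple point with the gas is involved, since $\rho\ge1-Cy$ throughout $\mathcal R$.

The LLCP is defined here as a point of largest $y$ in the closure of the coexistence states in $\mathcal R$. In case (c), Eq. (5) gives

$$0<1-\rho_\text{c}\le C\,(T_\text{I}-T^*),\qquad T^*<T_\text{c}\le2T_\text{I}-T^*. \tag{6}$$

The meanfield threshold is $T^*=\omega/2$ [3]. With the numerical value of $K_\text{c}$, the difference is substantial.

- If $\omega_{12}$ is varied in the reference system, a high-pressure LLPT requires $\omega_{12}<1.419$, rather than the meanfield $1.625$. The simulated value, $1.4$, falls under (b).
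- For the parameters of Ref. [3] ($\omega_{11}=1.6$, $\omega_{22}=2$), the threshold moves from $1.15$ to $0.936$. The three polyamorphic examples given there fall under (a).

### 3.1 Liquid-Gas and Liquid-Liquid Coexistence

Since $\omega_{12}^2<\omega_{11}\omega_{22}$, the three site states can be represented by plane vectors $\mathbf p_0=0,\mathbf p_1,\mathbf p_2$ with $\mathbf p_i\cdot\mathbf p_j=\omega_{ij}/3$. Up to one-site factors, the bond weight is $\exp(-|\mathbf p-\mathbf p'|^2/2T)$.

For a unit vector $\mathbf n$, let $\varphi=\mathbf n\cdot\mathbf p/\sqrt T$. The infrared bound [7] states that, on even tori and for $\mathbf q\neq0$, the structure factor of $\varphi$ is at most $1/[2\sum_l(1-\cos q_l)]$. Hence any infinite-volume limit of torus states obeys

$$\mathrm{Var}\,\varphi_L\le\mathrm{Var}\,\varphi_\infty+W_L,\qquad W_1=0.252731,\quad W_L\to0. \tag{7}$$

Here $\varphi_L$ is the average over a cube of side $L$, and $\varphi_\infty$ is the average over all space.

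**Liquid-gas coexistence.** This is the standard argument of Ref. [7]. Take $\mathbf n\perp\mathbf p_2-\mathbf p_1$, so that $\varphi=\ell(1-v)/\sqrt T$ with $\ell^2=(\omega_{11}\omega_{22}-\omega_{12}^2)/(3\omega)$. On each torus, choose $y$ so that $\rho=1/2$, and pass to a convergent subsequence.

By Eq. (7), the spatially averaged density has positive variance whenever $T<\ell^2/(4W_1)$. Phases with densities on both sides of $1/2$ then coexist. For the reference system, this covers all $T<0.589$.

**Proof of (b).** Take $\mathbf n\parallel\mathbf p_2-\mathbf p_1$, so that $\varphi=\sqrt K(\sigma-av/K)$ plus a constant. As $y\to0$, the conditional probabilities converge uniformly to those of the Ising model. Every limit of Gibbs states is therefore an Ising Gibbs state.

Fix a small interval around $T^*$. The field $h$ has opposite signs at its ends. By (I2), so does the magnetization, for small $y$ and large tori. It therefore vanishes somewhere between them. Passing to a subsequence of tori gives a temperature $T(y)$ and a translation-invariant Gibbs state $\nu_y$ that has zero magnetization and obeys Eq. (7).

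By (I2), any limit of $\nu_y$ as $y\to0$ has $h=0$ and is the equal mixture of the plus and minus states. Thus $T(y)\to T^*$. In that mixture, $\mathrm{Var}\,\sigma_L\ge m^{*2}$ for every $L$. The vacancy concentration is $O(y)$, so letting $y\to0$ and then $L\to\infty$ in Eq. (7) gives

$$\liminf_{y\to0}\mathrm{Var}_{\nu_y}\,\sigma_\infty\ge m^{*2}.$$

The same limiting argument shows that every translation-invariant Gibbs state at $(T(y),y)$ has magnetization at most $m^*+o(1)$ in absolute value. Hence $\sigma_\infty$ has mean zero, is bounded by $m^*+o(1)$, and has variance $m^{*2}+o(1)$. The ergodic decomposition of $\nu_y$ must contain phases with magnetizations $m^*+o(1)$ and $-m^*+o(1)$. ∎

### 3.2 Susceptibility Bounds and Termination of the Liquid-Liquid Line

Vacancies favor type 1 neighbors. The first rearrangement converts part of this preference into a uniform negative field, which works even when $h$ is slightly positive.

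**Lemma 2.** *There are $\varepsilon,c_0>0$ such that a state is regular if*

$$h<\varepsilon y,\qquad y<c_0,\qquad y\,m(K,h_0)/h_0<c_0,\qquad\text{where } h_0=\max(-h,\varepsilon y).$$

*Proof.* Note that $0\le h+h_0\le2\varepsilon y$. At each site $j$ of the odd sublattice, write $e^{h\sigma_j}=e^{-h_0\sigma_j}e^{(h+h_0)\sigma_j}$. Share the second factor equally among the $z_j$ neighbors of $j$ in $\Lambda$.

For an even site $i$, let $S=\sum_{j\sim i}\sigma_j$ and $V=\sum_{j\sim i}v_j$. Summing over the state of $i$ gives the factor

$$\begin{aligned}Z_i&=e^{(h+h_0)\sum_{j\sim i}\sigma_j/z_j}\left[2\cosh(KS+h-aV)+y\,e^{bV-aS}\right]\\&=2\cosh(KS-h_0-aV)+y\left[e^{bV-aS}+O(\varepsilon)\right].\end{aligned}$$

Fix which neighbors of $i$ are empty. The functions $\exp(-2a\sum_{j\in U}\sigma_j)$, with $U$ ranging over subsets of the occupied neighbors, form a basis for the functions of their spins. All coefficients of $e^{-aS}$ in this basis are strictly positive, because

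$$e^{-a\sigma}=\frac{1+e^{-2a\sigma}}{2\cosh a}\qquad(\sigma=\pm1).$$

They remain positive after adding the $O(\varepsilon)$ term, if $\varepsilon$ is small. Splitting each coefficient equally among sets that differ only by empty sites, one obtains

$$Z_i=2\cosh(KS-h_0-aV)+y\sum_U D_U\exp\Big(-2a\sum_{j\in U}\sigma_j\Big). \tag{8}$$

Now $U$ ranges over all sets of neighbors of $i$. The coefficients $D_U\in[1/C,C]$ depend on which neighbors are empty.

Take as defects the empty odd sites and the terms $(i,U)$ of Eq. (8), so that $k=1$. At each even site without a defect, write the hyperbolic cosine as a sum over a new Ising spin. Given the defects, the spins form a ferromagnet with coupling $K$ on a subgraph of the lattice, and **every field is at most $-h_0$**.

By the GHS inequality, its covariances are bounded by those in the uniform field $-h_0$. Concavity of the magnetization and the Griffiths inequality then give $\bar\chi=m(K,h_0)/h_0$. This is condition 1 of Lemma 1.

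For a defect $(i,U)$, the function $F_\alpha$ is the corresponding term of Eq. (8) divided by the first term. For an odd site $j$, it is the product of the factors involving $j$ when $j$ is empty, divided by the same product summed over $\sigma_j=\pm1$. In both cases $F_\alpha/y\in[1/C,C]$, and $\nu_{\Gamma\cup\alpha}$ is $\nu_\Gamma$ reweighted by $F_\alpha$. Conditions 2 and 3 follow.

The odd spins have their original joint law, so Lemma 1 bounds the variance of their extensive local sums. Given the odd spins, the original even spins are independent. The law of total variance therefore extends the bound to all extensive local sums. ∎

The second rearrangement absorbs isolated vacancies into a ferromagnet exactly. Only clusters of at least two vacancies remain as defects, so the expansion parameter becomes $y^2$ instead of $y$.

**Lemma 3.** *There is $c_0>0$ such that a state is regular, for either sign of $h$, if $K<K_\text{c}$, $y<c_0$, and $y^2\chi(K)<c_0$.*

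*Proof.* In the spirit of Griffiths [17], represent each site by two Ising spins $\tau\le\tau'$, with $\sigma=(\tau+\tau')/2$ and $v=(\tau'-\tau)/2$. The bond exponent in Eq. (2) becomes

$$\frac{K+a}{2}\,\tau_i\tau_j+\frac{K-a}{2}\,\tau_i'\tau_j'+(b-K)\,v_iv_j. \tag{9}$$

The one-site weights are fields acting on $\tau$ and $\tau'$. Expand $e^{(b-K)v_iv_j}=1+w\,v_iv_j$, where $w>0$. Take as defects the connected components of the bonds on which the second term is chosen. Then $k=2$, and covered sites are empty.

Given the defects, the remaining spins have the two ferromagnetic couplings in Eq. (9) and some fields. The constraint $\tau\le\tau'$ is the limit $J\to\infty$ of the weight $\exp[J(\tau\tau'-\tau+\tau'-1)]$, which again consists of a ferromagnetic coupling and fields. The FKG inequality and (I3) therefore apply.

With all fields removed, the limit $J\to\infty$ forces $\tau=\tau'$. What remains is an Ising model with coupling $K$ on a subgraph. Hence condition 1 holds with $\bar\chi=\chi(K)$, for any set of sites held empty.

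A defect has at most $3|\alpha|$ bonds. The function $F_\alpha$ is $w$ raised to the number of bonds, times the conditional probability that all sites of $\alpha$ are empty. It is at most $(Cy)^{|\alpha|}$, which gives condition 2. For condition 3, empty these sites one at a time. Each step reweights by a one-site vacancy probability, which lies between $y/C$ and $Cy$. Lemma 1 now applies. ∎

**Proof of (a).** Choose $T_1\in(T_\text{I},T^*)$. For $T\ge T_1$, $\chi(K)$ is bounded by (I1), and Lemma 3 applies for small $y$. For $T\le T_1$, the field $h$ is negative and bounded away from zero, and Lemma 2 applies for small $y$. ∎

**Proof of (c).** By shrinking $\delta$ and $y_0$, the quantities $|K-K_\text{c}|$ and $h_0$ can be made uniformly small on $\mathcal R$. Since $h_0\ge\varepsilon y$, property (I1) gives

$$y\,m(K,h_0)/h_0\le m(K,h_0)/\varepsilon<c_0 .$$

By Lemma 2, every non-regular state in $\mathcal R$ has $h\ge\varepsilon y$. By Eq. (3), it then has $T-T^*=2hT/\tilde s\ge2cy$, where $c=\varepsilon(T_\text{I}-\delta)/\tilde s$.

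If $T>T_\text{I}+cy$ in $\mathcal R$, then $K_\text{c}-K\ge c'y$ for a constant $c'>0$. Therefore $y^2\chi(K)\le y^2\chi(K_\text{c}-c'y)$, which tends to zero with $y$ by (G). After reducing $y_0$, Lemma 3 shows that such states are regular. The two bounds give Eq. (5). ∎

**Proof of (d).** The first step of the preceding proof does not use (G), and the same $\delta$ and $y_0$ work for all $\tilde s\le1$. Thus all states in $\mathcal R$ with $h<\varepsilon y$ are regular. These include the side $T=T_\text{I}-\delta$, where $h<0$.

Reduce $y_0$ so that Lemma 3 covers the side $T=T_\text{I}+\delta$. On the remaining side, $h\le\tilde s\delta/(T_\text{I}-\delta)$, which is below $\varepsilon y_0$ for small $\tilde s$. ∎

### 3.3 Critical Parameters and Amplitudes

The theorem confines the LLCP to a region where vacancies are dilute. Its position is now calculated to first order in their concentration. This subsection assumes the usual Ising scaling theory, in which a weak local perturbation shifts the two relevant fields [18].

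Near $h=0$, inserting one vacancy multiplies the Ising weight by $y\,g(S)/2$, where $g(S)=e^{-aS}/\cosh KS$. To first order, $f=f_\text{I}(K,h)+y\langle g\rangle/2$, where $f_\text{I}$ is the Ising value. The function $g$ is approximated by

$$g(S)\simeq A-B\tanh KS-D\,S\tanh KS. \tag{10}$$

This form is convenient because of the Callen identities [19], $\langle\tanh KS\rangle=m$ and $\langle S\tanh KS\rangle=6u$, where $u$ is the nearest-neighbor correlation.

To fix the coefficients, multiply Eq. (10) by $\cosh KS$ and expand in products of the six neighboring spins. Let $\theta=\tanh K$, $t=\tanh a$, and $R=(\cosh a/\cosh K)^6$. Matching the terms with zero, one, and two spins gives

$$B=\frac{Rt}{\theta},\qquad D=\frac{R(\theta^2-t^2)}{2\theta(1-\theta^2)},\qquad A=R+6\theta D .$$

These are evaluated at $K=K_\text{c}$ with $a/K$ fixed. The omitted terms carry an additional factor $\theta^2\approx0.05$. For the reference system, $A=0.9945$, $B=0.2612$, and $D=0.0913$. Equation (10) then reproduces $g$ within $0.015$, except at $S=6$, where the error is $0.043$.

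Since $\partial f_\text{I}/\partial h=m$ and $\partial f_\text{I}/\partial K=3u$, it follows that

$$f\simeq f_\text{I}\left(K-Dy,\;h-\tfrac12By\right)+\tfrac12Ay,\qquad 1-\rho\simeq\tfrac12y\,(A-Bm-6Du). \tag{11}$$

At criticality, $m=0$ and $u=u_\text{c}=0.3302$ [20]. Define

$$\kappa=\frac{2D}{A-6Du_\text{c}},\qquad\lambda=\frac{B}{A-6Du_\text{c}},$$

which equal $0.2243$ and $0.3210$ for the reference system. The critical conditions are $K-\kappa(1-\rho)=K_\text{c}$ and $h=\lambda(1-\rho)$. Because $K=K^*(1-2h/\tilde s)$, their solution is

$$1-\rho_\text{c}=\frac{K^*-K_\text{c}}{\kappa+2\lambda K^*/\tilde s},\qquad T_\text{c}=\frac{T^*}{1-2\lambda(1-\rho_\text{c})/\tilde s}. \tag{12}$$

This is linear in $T_\text{I}-T^*$ near the threshold, in agreement with Eq. (6). The first denominator is positive, so the two Ising fields are independent functions of $T$ and $P$. Within scaling theory, the LLCP is therefore an ordinary Ising critical point for every parameter set near the threshold.

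**Amplitudes.** As in Ref. [4], write the reduced composition and density of the coexisting liquids as $\pm B_{x,0}|\Delta\hat T|^\beta$ and $\pm B_{\rho,0}|\Delta\hat T|^\beta$, with $\Delta\hat T=T/T_\text{c}-1$ and $\beta=0.326$. Along the coexistence line, the effective coupling exceeds $K_\text{c}$ by

$$\left(K^*+\frac{\kappa\tilde s}{2\lambda}\right)\frac{T^*}{T_\text{c}}\,|\Delta\hat T| .$$

With the Ising magnetization amplitude $B_\text{I}=1.692$ [21], Eq. (11) gives

$$B_{x,0}=B_\text{I}\left[\left(K^*+\frac{\kappa\tilde s}{2\lambda}\right)\frac{T^*}{K_\text{c}T_\text{c}}\right]^\beta,\qquad |B_{\rho,0}|=\frac{\lambda(1-\rho_\text{c})}{\rho_\text{c}}\,B_{x,0}. \tag{13}$$

Along the same line $y\propto h$, and the logarithm dominates the variation of Eq. (4). To leading order, the slope of the line is

$$\frac{1}{\rho_\text{c}}\frac{dP}{dT}=-\frac{\tilde s}{2\lambda(1-\rho_\text{c})}. \tag{14}$$

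**Table 1.** The LLCP of the reference system. Only Ising constants enter the calculation.

| Quantity | Eqs. (12)–(14) | Simulation [4] |
|---|---|---|
| $\rho_\text{c}$ | 0.9808 | 0.9815 |
| $T_\text{c}$ | 0.62693 | 0.62679 |
| $B_{x,0}$ | 3.24 | 3.192 |
| $\lvert B_{\rho,0}\rvert$ | 0.020 | 0.019 |
| $\rho_\text{c}^{-1}dP/dT$ | −324 | about −300 |

The small quantities $1-\rho_\text{c}$ and $T_\text{c}-T^*$ agree with simulation to 4% and 8%, respectively, as expected from the truncation.

Reference [4] reports two values of the slope: about $-300$ from isochores, and $-168$ from the ratio $B_{x,0}/B_{\rho,0}$. The Clapeyron equation reconciles them. The entropy jump is dominated by $\tilde s\,\Delta x_2$, and the critical fraction of type 2 is close to $1/2$. The slope is therefore $-(\tilde s/2)|B_{x,0}/B_{\rho,0}|$, and the simulated amplitudes give $-336$.

**Liquid-gas critical point.** The same calculation applies with type 1 as the dilute state, and with empty and type 2 sites as the two spin values. In that case,

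$$K=\frac{\omega_{22}}{12T},\qquad a=\frac{\omega_{22}-2\omega_{12}}{12T},\qquad \ln y\simeq\frac{\tilde e-\omega_{22}+\omega_{12}}{T}-\tilde s .$$

For the reference system, $D=0.0977$, and the condition $K-Dy=K_\text{c}$ gives $T_\text{c}\approx0.878$. The simulated value is $0.860$, and that of pure type 2 is $0.940$. Lower accuracy is expected here, because the minority concentration is about three times larger.

## 4. Conclusions

The nearest-neighbor blinking-checkers model has a high-pressure LLPT when $T^*<T_\text{I}$, and none when $T^*>T_\text{I}$. Just below this threshold, the transition line has been proved to terminate within the dense liquid. The proof is unconditional for small $\tilde s$. Under hypothesis (G), it holds for all $\tilde s$ and gives the linear bound of Eq. (6). The scaling calculation extends the single simulated LLCP to formulas for all parameters near the threshold.

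Two limitations remain. The constants in parts (c) and (d) are not explicit, so it is not certified that the reference system, which lies 2.2% below the threshold, is covered by them. Continuity of the transition at its end point and the Ising values of the exponents are not proved; in Section 3.3 they rest on scaling theory.

## Appendix A. Proof of the Dilute-Defect Lemma

**Response of the spins.** For a function $X$ of the spins, let $\|X\|$ be the largest change caused by altering one spin. Both functions $\|X\|\sum_j\sigma_j\pm X$ are increasing. The FKG inequality and condition 1 therefore give

$$\mathrm{Var}\,X\le\bar\chi\|X\|^2|\Lambda|,\qquad|\mathrm{Cov}(X,F)|\le C\bar\chi\|X\|,$$

where $F$ is any function of at most six spins that is bounded by $C$. One step of condition 3, with reweighting function $F$, changes the mean of $X$ by $\mathrm{Cov}(X,F)/\langle F\rangle+O(\|X\|)$. Consequently,

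$$|\nu_{\Gamma\cup\alpha}(X)-\nu_\Gamma(X)|\le C(1+\bar\chi)\,|\alpha|\,\|X\|. \tag{A1}$$

**Response of the defects.** Let $\Gamma'=\Gamma\cup\alpha'$ be a configuration. For small $c_0$,

$$\sum_\alpha|\alpha|\,|r_\alpha(\Gamma')-r_\alpha(\Gamma)|\le Cy^k(1+\bar\chi)|\alpha'|\le\tfrac12|\alpha'|. \tag{A2}$$

Indeed, the defects within distance 2 of $\alpha'$ contribute at most $Cy^k|\alpha'|$, by condition 2. For all other defects, $F_\alpha$ is the same function for $\Gamma$ and $\Gamma'$. Their contribution is bounded by applying Eq. (A1) to $X=\sum_\alpha\pm|\alpha|F_\alpha$, with the signs of the differences. This function has $\|X\|\le Cy^k$.

**Spectral gap.** Let defects be born at rates $r_\alpha(\Gamma)$ and die at rate one. This process is irreducible and reversible for $\pi$. Let $\mathcal L$ be its generator, and let $\psi$ be a nonconstant eigenfunction with $\mathcal L\psi=-E\psi$.

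Write $\nabla_\alpha\psi(\Gamma)=\psi(\Gamma\cup\alpha)-\psi(\Gamma)$. Choose $(\Gamma,\alpha')$ to maximize $|\nabla_{\alpha'}\psi(\Gamma)|/|\alpha'|$. Changing the sign of $\psi$ if necessary, assume $\Delta=\nabla_{\alpha'}\psi(\Gamma)>0$. The difference $\mathcal L\psi(\Gamma')-\mathcal L\psi(\Gamma)$ has three kinds of terms.

- The death of $\alpha'$ contributes $-\Delta$.
- Deaths common to both configurations, and births at the smaller of the two rates, contribute at most zero, by maximality.
- The remaining births contribute at most $\Delta/2$, by Eq. (A2).

Thus $-E\Delta\le-\Delta/2$, so $E\ge1/2$. Equivalently, every function $\psi$ satisfies

$$\mathrm{Var}_\pi\,\psi\le2\sum_\Gamma\pi(\Gamma)\sum_\alpha r_\alpha(\Gamma)\,[\nabla_\alpha\psi(\Gamma)]^2. \tag{A3}$$

**Total variance.** If $X$ is a sum over sites of bounded local functions, then $\|X\|=O(1)$. Apply Eq. (A3) to $\psi(\Gamma)=\nu_\Gamma(X)$ and use Eq. (A1). The law of total variance gives

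$$\mathrm{Var}\,X\le\bar\chi\|X\|^2|\Lambda|+C(1+\bar\chi)^2\|X\|^2\sum_\alpha|\alpha|^2(Cy)^{|\alpha|}=O(|\Lambda|).\qquad∎$$
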